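\documentclass[11pt,a4paper]{amsart}

\usepackage[margin=27mm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amssymb,microtype}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\F}{\mathbb F_p}
\newcommand{\AG}{\operatorname{AG}}
\newcommand{\mult}{\operatorname{mult}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\eps}{\varepsilon}
\newcommand{\EE}{\mathcal E}
\newcommand{\HH}{\mathcal H}

\title{Stability in the direction bound over prime fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Let $U$ be a noncollinear set of at most $p$ points in $\AG(2,p)$, $p$ prime,
that determines $m+2$ directions. It is known that $|U|\le2m+1$, and Sziklai
showed that equality holds only for the Megyesi-type examples. We prove that
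$U$ is contained in such an example whenever $|U|\ge1.98m+1$; in particular,
$m$ then divides $p-1$. We also classify the sets with $|U|=2m$. This
completes the description of the sets that attain the rounded direction bound.
\end{abstract}
\maketitle

\section{Introduction}

Write $D(U)$ for the set of directions of the lines that contain at least two
points of $U\subseteq\AG(2,p)$. If $U$ is noncollinear and $|U|\le p$, then
\[
 |D(U)|\ge\frac{|U|+3}{2}.
\]
This was proved by R\'edei and Megyesi \cite{Redei} for $|U|=p$, and by
Sz\H onyi \cite{Szonyi} and Blokhuis (see \cite[Theorem~4]{FST}) in general.
For a subgroup $H\le\F^\times$ of order $m$, the Megyesi-type set
\[
 U_m=\{(0,0)\}\cup(H\times\{0\})\cup(\{0\}\times H)
\]
has $2m+1$ points and $m+2$ directions. Extending a theorem of Lov\'asz and
Schrijver \cite{LS}, Sziklai \cite[Theorem~1]{Sziklai} proved that a
noncollinear set of $2m+1\le p$ points with $m+2$ directions exists only if
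$m\mid p-1$, and is then an affine image of $U_m$. He left open the case of
$2m$ points. We extend his theorem to a range of sizes whose length is linear
in $m$, and we settle the even case for all $m$.

\begin{theorem}\label{thm:main}
Let $p$ be prime, and let $U\subseteq\AG(2,p)$ be noncollinear with
$|U|\le p$ and $|D(U)|=m+2$. If
\[
 |U|\ge 2m+1-\frac m{50},
\]
then $m\mid p-1$ and $U$ is contained in an affine image of $U_m$.
\end{theorem}

\begin{theorem}\label{thm:even}
Let $p$ be prime, let $m\ge3$, and let $U\subseteq\AG(2,p)$ be noncollinear
with $|U|=2m\le p$. Then $|D(U)|=m+2$ if and only if $m\mid p-1$ and $U$ is
an affine image of $U_m$ with one point removed.
\end{theorem}

Four points determine four directions exactly when they form a parallelogram
or precisely three of them are collinear, so the hypothesis $m\ge3$ is needed.
Theorem~\ref{thm:main} improves the direction bound by a constant factor
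unless $p-1$ has a divisor close to $|U|/2$.

\begin{corollary}\label{cor}
Let $3\le n\le p$, and let $m_0$ be the least divisor of $p-1$ with
$2m_0+1\ge n$. If $m_0\le\frac{50}{99}(n-1)$, then the least number of
directions determined by $n$ noncollinear points of $\AG(2,p)$ is $m_0+2$.
Otherwise it exceeds $\frac{50}{99}(n-1)+2$.
\end{corollary}

For $|U|=p$ a stronger gap is known. G\'acs \cite{Gacs} proved that $p$
noncollinear points determine either $(p+3)/2$ or at least
$\lfloor2(p-1)/3\rfloor+1$ directions. It is natural to expect the same ratio
for smaller sets, that is, Theorem~\ref{thm:main} for $|U|\ge\frac32m+O(1)$.
We do not prove this. It would be best possible: if $|H|=m/2$ and
$g^2\notin H$, then adding $gH\times\{0\}$ to $U_{m/2}$ gives $\frac32m+1$
points with $m+2$ directions, and these lie in no affine image of $U_m$.

We take from \cite{Sziklai} the polynomial $S$, its differential identity,
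and the weights defined by the linear factors of $S_{XX}$. Away from equality
the identity acquires an extra factor $E$, and the proof is a study of the
curve $E=0$. This curve is part of the inflection curve of a vector field,
in the sense of Pereira \cite{Pereira}. We show that $E$ is constant for a
maximal set in the range of either theorem. For Theorem~\ref{thm:even} we
compare polynomials attached to two points, in the spirit of Csajb\'ok
\cite{Csajbok}. For Theorem~\ref{thm:main}, intersection counts make the
total weight large, while counting flexes of $E=0$ makes it small. Besides
standard facts on plane curves, we use only the theorems of Sziklai and
G\'acs stated above.

Until the final proofs, $U$ is noncollinear, $D=D(U)$ has $m+2\le p$ elements,
and $U$ is \emph{maximal}: adding any point creates a new direction. Then
$n=|U|\le p$, since some direction is not determined. Put
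\[
 n=2m+1-\eps .
\]
We work over the algebraic closure $K$ of $\F$. The set $U$ is maximal in
$K^2$ too, since a point that could be added would lie on two distinct lines
defined over $\F$. A \emph{secant} is a line $\ell$ with
$k_\ell=|U\cap\ell|\ge2$, and sums over $\ell$ run over the secants.
The degree of a rational function is the total degree of its numerator minus
that of its denominator.

\section{The R\'edei argument without equality}

Choose coordinates over $K$ with $\infty\notin D$. For $P=(a,b)\in K^2$ put
$L_P=X+aY-b$. The line $\ell$ of slope $d$ and intercept $e$ has dual point
$\ell^*=(e,d)$, and $P\in\ell$ if and only if $L_P(\ell^*)=0$. Set
\[
 R=\prod_{P\in U}L_P,\qquad R_\ell=\prod_{P\in U\cap\ell}L_P,\qquad
 \Delta=\prod_{d\in D}(Y-d).
\]
Let $u\in K(Y)[X]$ be the polynomial of $X$-degree less than $n$ with
$u(b-aY,Y)=a$ for all $(a,b)\in U$.

\begin{lemma}\label{lem:S}
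The function $S=\Delta u$ is a polynomial, and the coefficient of $X^i$ in
$u_1=u+X/Y$ has degree at most $-i-1$. If $P=(a,b)\in K^2$ and
$u(b-aY,Y)=a$, then $P\in U$.
\end{lemma}

\begin{proof}
Let $\mathcal O$ be the local ring of $K[Y]$ at $d\in K$. If $d\notin D$, the
nodes $b-aY$ are distinct at $d$, so $u\in\mathcal O[X]$. If $d\in D$, the
polynomials $R_\ell$ of the lines of slope $d$ meeting $U$ are pairwise
comaximal in $\mathcal O[X]$. Hence some element of $\mathcal O[X]$ of degree
less than $n$ is congruent to $e-X$ modulo $R_\ell$ for each such
$\ell^*=(e,d)$. Its value at $b-aY$ is $a(Y-d)$, so it equals $(Y-d)u$.
Thus $S$ is a polynomial.

The polynomial $Yu_1=X+Yu$ takes the value $b$ at $b-aY$. In the variable
$X/Y$ the nodes are $b/Y-a$, and these are distinct at $Y=\infty$. So the
coefficients in this variable are regular at $\infty$, which is the degree
bound.

Suppose that $u(b-aY,Y)=a$. Letting $Y\to\infty$ in $Yu_1=b$ shows that $b$ is
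determined by $a$. Hence the line joining $P$ to another point $(a_1,b_1)$ of
$U$ has a finite slope $d$. At its dual point, $a\Delta(d)=S=a_1\Delta(d)$,
so $d\in D$. Maximality gives $P\in U$.
\end{proof}

In particular $\deg(S+XY^{m+1})\le m+1<p$. Let $\ell^*=(e,d)$ with $d\in D$,
and put $\delta=\Delta/(Y-d)$. Then
\begin{equation}\label{eq:M}
 M_\ell=S+(X-e)\delta\quad\text{is divisible by $R_\ell$ and has degree at
 most $m+1$}.
\end{equation}
Thus $S=0$ and $S_X=-\Delta'\ne0$ at the dual point of a secant.

For every $y\in K$ the polynomial $S(X,y)$ has degree at least two. For
$y\in D$ it is nonzero and has at least two roots. For $y\notin D$, a smaller
degree would make $S(b-ay,y)=a\Delta(y)$ the equation of a line containing
$U$. Therefore
\[
 \Phi=S_{XX}
\]
is nonzero and has no nonconstant factor in $K[Y]$. By \eqref{eq:M},
\begin{equation}\label{eq:Phi}
 \deg\Phi\le m-1,\qquad \mult_{\ell^*}\Phi\ge k_\ell-2 .
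\end{equation}
Also $S_X(X,d)+\Delta'(d)$ is nonzero, has degree at most $m$, and vanishes to
order at least $k_\ell-1$ at the intercept of each secant of slope $d$. Hence
\begin{equation}\label{eq:fibre}
 \sum_{\ell\text{ of slope }d}(k_\ell-1)\le m\qquad(d\in D).
\end{equation}

Introduce the derivation $\nabla=\partial_Y-u\partial_X$, and put
\[
 j=-\nabla u,\qquad J=\Delta^2j=S(S_X+\Delta')-\Delta S_Y .
\]
Note that $J(X,d)\ne0$ for $d\in D$. With $\EE=X\partial_X+Y\partial_Y$ we have
\begin{equation}\label{eq:euler}
 \nabla=Y^{-1}\EE-u_1\partial_X,\qquad
 j=-Y^{-1}(\EE+1)u_1+u_1(u_1)_X .
\end{equation}
As $\EE+1$ kills homogeneous functions of degree $-1$, this gives
$\deg j\le-3$. Differentiating $u(b-aY,Y)=a$ shows that $L_P\mid J$ for
$P\in U$. So $\eps\ge0$ and
\begin{equation}\label{eq:identity}
 J=RE,\qquad E\in K[X,Y],\qquad \deg E\le\eps .
\end{equation}

For $P=(a,b)\in U$ put $\beta_P(Y)=u_X(b-aY,Y)$. By Lemma~\ref{lem:S} and
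\eqref{eq:M},
\begin{equation}\label{eq:beta}
 \beta_P=-\frac1Y+O(Y^{-2}),\qquad
 \beta_P=-\frac1{Y-d}+O\bigl((Y-d)^{k_\ell-2}\bigr),
\end{equation}
at infinity and at the slope $d$ of a secant $\ell$ through $P$, respectively.
On $L_P=0$ we have
\begin{equation}\label{eq:JX}
 R_XE=J_X=\Delta^2(\beta_P^2-\beta_P').
\end{equation}
This is not zero. Otherwise $Y+1/\beta_P=(YS_X+\Delta)/S_X$ would have zero
derivative. Being a quotient of polynomials of degree less than $p$, it would
be constant, whereas $\beta_P$ has at least two poles. Thus $L_P\nmid E$.

We make one more normalization. The shear $(a,b)\mapsto(a-tb,b)$ replaces
$X,Y,u,\nabla$ by
\[
 \frac X{1-tY},\qquad \frac Y{1-tY},\qquad (1-tY)u-tX,\qquad (1-tY)^2\nabla .
\]
It therefore replaces $j$ by $(1-tY)^3j$, and $E$ by a constant multiple of
$E/(1-tY)^\eps$. Taking $t$ general, we may assume that
\begin{equation}\label{eq:general}
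 E(b-aY,Y)\ \text{has degree exactly $\eps$ for every $(a,b)\in U$}.
\end{equation}

\begin{lemma}\label{lem:involves}
If $\eps>0$ and $n<p$, then $E$ involves $X$.
\end{lemma}

\begin{proof}
Let $S$ have $X$-degree $r$ and leading coefficient $s(Y)$. The leading term of
$J$ in $X$ is $rs^2X^{2r-1}$. If $E\in K[Y]$, then $n=2r-1$ and $E=rs^2$, and
$\partial_X(S/s)^2-2rR$ has $X$-degree at most $r$. Since $2r-1<p$, the
coefficients of $X^{2r},\dots,X^{r+2}$ in $(S/s)^2$ lie in $K[Y]$. So do,
successively, those of $X^r,\dots,X^2$ in $S/s$. Hence $s\mid\Phi$, so $s$ and
$E$ are constant, contrary to \eqref{eq:general}.
\end{proof}

\section{Weights and the residual curve}

From now on assume $1\le\eps\le m$. As in \cite{Sziklai}, the \emph{weight}
$w_P$ of $P\in U$ is the multiplicity of $L_P$ in $\Phi$. Put
\[
 \Phi^+=\prod_{P\in U}L_P^{w_P},\qquad W=\sum_{P\in U}w_P,\qquad f=m-1-W.
\]

By a \emph{curve} we mean an irreducible polynomial $C$ that involves $X$ and
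has degree $c<p$. Its function field $K(C)$ is separable over $K(Y)$. Let
$\xi\in K(C)$ be the image of $X$, and let primes denote $d/dY$. If $c>1$, then
$\xi''\ne0$, for otherwise a general tangent would meet $C$ with multiplicity at
least $p$. We expand rational functions in powers of $z=X-\xi$ over $K(C)$.
Put
\[
 v=u(\xi,Y)+\xi',\qquad\text{so that}\qquad \nabla z=-v+O(z).
\]

We consider only branches of $C$ centred at affine points, and write $\ord$ for
the order on a branch. By B\'ezout's theorem, the orders of a polynomial $G$
with $C\nmid G$ add up to at most $c\deg G$.

Now let $c>1$, and let $G$ be a squarefree multiple of $C$. On $C$ we have
$\xi''=-\HH(G)/G_X^3$, where
\[
 \HH(G)=G_{XX}G_Y^2-2G_{XY}G_XG_Y+G_{YY}G_X^2,\qquad \deg\HH(G)\le3\deg G-4.
\]
For a branch centred at $(e,d)$ put $q=\ord(Y-d)$, $\varphi=\ord G_X$ and
$h=\ord\HH(G)$. Then
\begin{equation}\label{eq:branch}
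 \ord\xi''=h-3\varphi,\qquad q\le\varphi+1,\qquad
 \ord g'\ge\ord g-q\quad(g\in K(C)).
\end{equation}
Indeed $q<p$, so $dY$ has order $q-1$. Moreover, each of the other $q-1$
conjugate Puiseux roots on the branch contributes at least one to $\ord G_X$.

Let $F$ be the product of the distinct curves dividing $E$, and let
$\eps_0=\deg F$. Define
\[
 \Theta=\partial_X\Bigl(\frac{\nabla j}{j}\Bigr),\qquad T=\Delta F^2\Theta .
\]

\begin{lemma}\label{lem:T}
The function $T$ is a polynomial of degree at most $m-1+2\eps_0$. For
$P\in U$, the power $L_P^{w_P}$ divides both $T$ and $(J/L_P)_X$.
\end{lemma}

\begin{proof}
Up to a function of $Y$, the quotient $\nabla j/j$ is a sum of terms
$\nabla L_P/L_P$ with $P\in U$ and $\nabla C/C$ with $C\mid F$. Here
$\Delta\nabla L_P/L_P=(a\Delta-S)/L_P$ and $\Delta\nabla C$ are polynomials,
so $T$ is a polynomial. By \eqref{eq:euler}, $\nabla j/j-(\deg j)/Y$ has degree
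at most $-2$. Hence $\deg\Theta\le-3$, which gives the degree bound.

With $z=L_P$ and $w=w_P$, we have $u=a+\beta_Pz+O(z^{w+2})$. Therefore
$\nabla z=-\beta_Pz+O(z^{w+2})$ and
$j=(\beta_P^2-\beta_P')z\,(1+O(z^{w+1}))$. So $J/z$ and $\nabla j/j$ are both
functions of $Y$ up to $O(z^{w+1})$.
\end{proof}

\begin{lemma}\label{lem:residual}
Let $C$ be a curve of degree $c$ that divides $E$ with multiplicity $\nu\ge1$.
\begin{enumerate}
\item[(i)] On $C$ we have $v\ne0$ and
\[
 v'=u_Xv+\xi'',\qquad T=\nu\Delta vF_X^2,\qquad T_X/T=F_{XX}/F_X .
\]
\item[(ii)] The orders of $\Phi^+$ on the branches of $C$ add up to $cW$. On a
branch whose centre is not dual to a secant, $\ord\Phi^+\le\ord F_X$.
\item[(iii)] If $c=1$, then $\Delta$, $S$ and $S_X+\Delta'$ have no common zero
on $C$. Consequently $C$ contains no dual point of a secant, and $W<\eps_0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) On $C$ we have $u_Y=uu_X$, which gives the formula for $v'$. If $v=0$, then
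$\xi''=0$, so $C=L_P$ for some $P=(a,b)$, and $u=a$ on $C$. Lemma~\ref{lem:S}
gives $P\in U$, contrary to $L_P\nmid E$. Next, $\nabla j/j=-\nu v/z+O(1)$, so
$\Theta=\nu v/z^2+O(1)$. Thus $T=\nu\Delta v(F_X+\frac12F_{XX}z)^2+O(z^2)$.

(ii) The first assertion follows from \eqref{eq:general}. A point not dual to a
secant lies on at most one $L_P$ with $P\in U$, and $R_1=R/L_P$ does not vanish
there. By Lemma~\ref{lem:T}, $L_P^{w_P}$ divides $(R_1)_XE+R_1E_X$. Cancel the
factor $E/F$, which is prime to $L_P$. The quotient restricts to $\nu R_1F_X$
on $C$, and the inequality follows.

(iii) Here $\Delta v$ is a nonzero polynomial in $Y$ of degree at most $m+1<p$.
By (i), its logarithmic derivative is $(S_X+\Delta')/\Delta$. At a common zero,
$\Delta v$ would vanish while this logarithmic derivative is regular, which is
impossible. Now (ii) gives $W\le\deg F_X<\eps_0$.
\end{proof}

\section{Sets of even size}

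\begin{proposition}\label{prop:even}
If $m\ge3$, then $\eps\ne1$.
\end{proposition}

\begin{proof}
Suppose that $n=2m$, so that $p\ge7$ and $n<p$. By Lemma~\ref{lem:involves},
$E$ is a constant multiple of $L_O$ for some $O\in K^2\setminus U$. By
Lemma~\ref{lem:residual}(iii), no secant contains $O$ and all weights are zero.

For $P\in U$ and $d\in D$, let $k_P(d)$ be the number of points of $U$ on the
line through $P$ of slope $d$. Put $\Gamma(P)=\{d\in D:k_P(d)=1\}$ and
$\theta_P=|\Gamma(P)|-1$. Counting the points on the lines through $P$ gives
\begin{equation}\label{eq:excess}
 \sum_{\ell\ni P}(k_\ell-2)=m-2+\theta_P .
\end{equation}
Since $L_P\nmid\Phi$, \eqref{eq:Phi} gives $\theta_P\le1$. By \eqref{eq:beta},
$\beta_P+\Delta'/\Delta=(m+1)/Y+O(Y^{-2})$, and the poles of this function lie
in $\Gamma(P)$. Hence $\theta_P\in\{0,1\}$.

The functions $\beta_P$ are distinct. To see this, note that the roots of
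\eqref{eq:JX} are the slopes of the secants through $P$ and the slope of $OP$.
At the former, $\beta_P$ has residue $-1$. At the latter it does not, by
Lemma~\ref{lem:residual}(iii). So $\beta_P$ determines the slope of $OP$, and
$\beta_P=\beta_Q$ with $P\ne Q$ would put $O$ on the secant $PQ$.

The nonzero function $\beta_P-\beta_Q$ is $O(Y^{-2})$, and its poles are simple
and lie in $\Gamma(P)\cup\Gamma(Q)$. It therefore has at most
$|\Gamma(P)\cup\Gamma(Q)|-2$ finite zeros. By \eqref{eq:beta},
\begin{equation}\label{eq:pair}
 |\Gamma(P)\cap\Gamma(Q)|+\sum_{d\in D}\bigl(\min\{k_P(d),k_Q(d)\}-2\bigr)_+
 \le\theta_P+\theta_Q ,
\end{equation}
where $t_+=\max\{t,0\}$. In particular $k_\ell\le4$ for every secant.

Suppose that there is a $4$-secant, and call a secant \emph{long} if
$k_\ell\ge3$. By \eqref{eq:pair}, the four points have $\theta_P=1$ and disjoint
sets $\Gamma(P)$, so $m+1\ge8$. By \eqref{eq:excess}, each of them lies on at
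least $(m-3)/2$ further long secants. By \eqref{eq:pair}, all these secants have
distinct slopes, so $2(m-3)\le m+1$. Hence $m=7$, and every point of a
$4$-secant lies on exactly three long secants, all of them $4$-secants. There
are at least ten such points. Any other point would lie on at least five
$3$-secants avoiding them, which is impossible as $n=14$. So the number of
$4$-secants is $14\cdot3/4$, a contradiction.

Thus $k_\ell\le3$. Let $t_d$ count the $3$-secants of slope $d$, let $n_d$ count
the points with $d\in\Gamma(P)$, and put $\theta=\sum_P\theta_P\le2m$. Then
$\sum_d3t_d=2m(m-2)+\theta$ and $\sum_dn_d=2m+\theta$. Summing \eqref{eq:pair}
over all pairs gives
\[
 \sum_{d\in D}\left(\binom{3t_d}2+\binom{n_d}2\right)\le(2m-1)\theta .
\]
For integers $t\ge0$ we have $\binom{3t}2\ge12t-9$ and $\binom t2\ge2t-3$.
Therefore
\[
 8m^2-24m-24\le(2m-7)\theta .
\]
For $m\ge4$ this forces $m=4$ and $\theta=8$, with $t_d\in\{1,2\}$ and
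$n_d\in\{2,3\}$ for all $d$.

In that case there are eight $3$-secants, and each point lies on three of them
and on one $2$-secant. Each $3$-secant meets six others in $U$, so it misses
exactly one. Choose a $3$-secant $\ell$ whose slope has $t_d=1$, and let $\ell'$
be the one it misses. Then $\ell'$ is not parallel to $\ell$, and its slope also
has $t_d=1$. By parity, each of the two is parallel to a $2$-secant. Let $P,Q$
be the two points of $U$ outside $\ell\cup\ell'$. The other six $3$-secants meet
both $\ell$ and $\ell'$ in $U$, so they join $P$ and $Q$ to all six points of
these lines. Hence $PQ$ is a $2$-secant, and the other $2$-secants join $\ell$
to $\ell'$. Both $\ell$ and $\ell'$ must then be parallel to $PQ$, a
contradiction.

It remains to treat $m=3$. There are $2+\theta/3$ three-point secants, and by
\eqref{eq:pair} each of them meets at least two others in $U$. So there are
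three or four, and three of them form a triangle $P_1P_2P_3$ with vertices in
$U$. Let $Q_i$ be the third point on the side opposite $P_i$. No line $P_iQ_i$
is parallel to a side, and there are only five directions. We may therefore
assume that $P_1Q_1\parallel P_2Q_2$ and that, in suitable coordinates,
\[
 P_1=(1,0),\quad P_2=(0,1),\quad P_3=(0,0),\quad Q_1=(0,s),\quad Q_2=(1/s,0),
 \qquad s\ne0,1 .
\]

If $P_3Q_3$ has the fifth direction, then necessarily $Q_1Q_3\parallel P_1P_3$
and $Q_2Q_3\parallel P_2P_3$. Hence $Q_3=(1/s,s)$ and $s+1/s=1$. The slope
$-s^2$ of $Q_1Q_2$ must equal $-1$ or $s^2$, which gives $p=3$ or $p=2$.

Otherwise $P_3Q_3\parallel P_1Q_1$, so $Q_3=(1,-s)/(1-s)$. Each $Q_iQ_k$ is then
parallel to $P_iP_k$ or has the fifth direction. For the three pairs, the first
alternative means $s=-1$, $s=2$ and $s=1/2$, and these values are distinct. So
two of the lines have the fifth direction, and $Q_1,Q_2,Q_3$ are collinear.
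This says $-s^2=s^2-2s$, which is impossible.
\end{proof}

\section{A lower bound for the total weight}

In this section and the next, assume
\begin{equation}\label{eq:range}
 2\le\eps\le m/50 .
\end{equation}
In particular $p>m\ge100$.

\begin{proposition}\label{prop:lower}
We have $f\le11\eps-\eps_0$.
\end{proposition}

\begin{proof}
Let $C$ run over the irreducible factors of $\Phi/\Phi^+$. Write $c$ for the
degree of $C$, $w$ for its multiplicity, and $\mu_\ell=\mult_{\ell^*}C$. Define
\[
 s_C=(n-1)c-\sum_\ell(k_\ell-1)\mu_\ell .
\]
Counting pairs and using \eqref{eq:fibre}, we obtain
\[
 \sum_\ell(k_\ell-1)(k_\ell-2)\ge n(n-1)-2m(m+2)
 =(n-1)(m-1)-\eps(3m+2-\eps).
\]
By \eqref{eq:Phi} and $\sum_{\ell\ni P}(k_\ell-1)=n-1$, the left side is at most
$(n-1)\deg\Phi-\sum_Cws_C$. Hence
\begin{equation}\label{eq:slack}
 (n-1)(m-1-\deg\Phi)+\sum_Cws_C\le3\eps m .
\end{equation}
We shall show that $s_C\ge0.3mc$, except for factors of small total degree.

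Intersecting $C$ with $R$ and with $\partial_X^w\Phi$, neither of which it
divides, gives
\begin{equation}\label{eq:bezout}
 \sum_\ell k_\ell\mu_\ell\le nc,\qquad
 \sum_\ell(k_\ell-2-w)\mu_\ell\le(m-1-w)c .
\end{equation}
Adding $w+1$ times the first inequality to the second yields
\begin{equation}\label{eq:basic}
 s_C\ge\frac{m-\eps}{w+2}\,c .
\end{equation}
This suffices when $w=1$.

Let $w\ge2$. Along $C$ write $u=u_0+\zeta z^{w+2}+O(z^{w+3})$, where
$u_0=\alpha+\beta X$ and $\alpha,\beta,\zeta\in K(C)$. Put
$\nabla_0=\partial_Y-u_0\partial_X$ and $j_0=-\nabla_0u_0$. Then
\begin{equation}\label{eq:jexp}
\begin{aligned}
 j&=j_0+(w+2)\zeta vz^{w+1}+O(z^{w+2}),\\
 \nabla j&=\nabla_0j_0-(w+1)(w+2)\zeta v^2z^w+O(z^{w+1}).
\end{aligned}
\end{equation}
Both $j_0$ and $\nabla_0j_0$ are linear in $X$, and expansion gives
\begin{align*}
 \omega&:=j_0\,\partial_X(\nabla_0j_0)-(\nabla_0j_0)\,\partial_Xj_0\\
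 &\phantom{:}=\alpha(2\beta'^2-\beta\beta'')-\beta(2\alpha'\beta'-\alpha''\beta)
   +\alpha'\beta''-\alpha''\beta' .
\end{align*}
This is the Wronskian of $\alpha,\beta,Y\beta+1$. Up to $O(z^{w+1})$, these three
functions are $1/\Delta$ times the polynomials
\begin{equation}\label{eq:three}
 S-XS_X,\qquad S_X,\qquad YS_X+\Delta ,
\end{equation}
each of degree at most $m+1$. So the Wronskian $\Omega$ of \eqref{eq:three} with
respect to $Y$ has degree at most $3m$ and equals $\Delta^3\omega$ on $C$. The
span of \eqref{eq:three} contains $M_\ell-(X-e)(M_\ell)_X$ and
$(Y-d)(M_\ell)_X$, both of multiplicity at least $k_\ell$ at $\ell^*=(e,d)$.
Hence $\mult_{\ell^*}\Omega\ge2k_\ell-3$.

If $\omega\ne0$, then $\sum_\ell(2k_\ell-3)\mu_\ell\le3mc$. Together with
\eqref{eq:bezout}, this gives $s_C\ge(m-1-2\eps)c/3\ge0.3mc$.

Suppose that $\omega=0$ and $c=1$. On $C$ the polynomials \eqref{eq:three} have
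degree less than $p$ and zero Wronskian, so they satisfy a nontrivial relation
\[
 (\lambda_2-\lambda_1X+\lambda_3Y)S_X+\lambda_1S+\lambda_3\Delta=0,
 \qquad\lambda_i\in K.
\]
The expression in parentheses vanishes at every dual point of a secant on $C$.
If there were two such points, it would define $C$. The relation would then say
that $C=L_P$ with $P=(a,b)$ and $u=a$ on $C$, so $P\in U$ by Lemma~\ref{lem:S}.
This is excluded, so there is at most one such point, and \eqref{eq:fibre} gives
$s_C\ge m-\eps$.

Call the factors treated so far \emph{ordinary}, and let $f_1$ be their total
degree, counted with multiplicity. Every other factor has $w\ge2$, $c\ge2$ and
$\omega=0$.

If such a factor divides $E$, then $j_0=Bz$ with $B\in K(C)$, and $\omega=B^2v$.
As $v\ne0$, we get $j_0=0$, so $C^{w+1}\mid E$ by \eqref{eq:jexp}. The total
degree $f_2$ of these factors, counted with multiplicity, therefore satisfies
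\begin{equation}\label{eq:f2}
 f_2\le\eps-\eps_0 .
\end{equation}

Call the remaining factors \emph{special}, and let $c_3$ be the sum of their
degrees, counted without multiplicity. For each of them \eqref{eq:basic} gives
$ws_C\ge0.49mc$. So \eqref{eq:slack} implies $0.3f_1+0.49c_3\le3\eps$, whence
\begin{equation}\label{eq:small}
 f_1+6c_3\le37\eps .
\end{equation}
A special factor $C$ does not divide $J$, so \eqref{eq:jexp} and $\omega=0$ give
\[
 \Theta=-\frac{wv^2}{j}\,\frac{u_{XX}}z+O(z^w).
\]
Thus $C^{w-1}\mid T$. Let $G$ be the product of $\Phi^+$ and the powers $C^{w-1}$
of all special factors; then $G\mid T$. Fix a special $C$ and write
$\Phi=GC\Phi_1$. The last expansion says that, on $C$,
\begin{equation}\label{eq:special}
 (T/G)\,J=-wF^2\Phi_1C_X(\Delta v)^2 .
\end{equation}

Take a branch of $C$ of multiplicity $\mu$ centred at $\ell^*=(e,d)$, and use
\eqref{eq:branch} for the polynomial $C$ itself. Put $\eta=\xi-e-(Y-d)\xi'$. Then
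$\eta'=-(Y-d)\xi''$, so
\[
 \ord\eta\le2q+h-3\varphi\le h+2-\varphi .
\]
Moreover $\Delta v=M_\ell-\delta\eta$ and $\ord M_\ell\ge k_\ell\mu$. Hence either
$k_\ell\mu\le\ord\eta$ or $\ord(\Delta v)=\ord\eta$. In the second case,
\eqref{eq:special} and $RF\mid J$ give
$k_\ell\mu\le\ord R\le\ord(F\Phi_1)+\varphi+2\ord\eta$. In both cases
\[
 (k_\ell-4)\mu\le\ord(F\Phi_1)+2h .
\]
Now $\deg(F\Phi_1)\le\eps+f_1+c_3-c$ by \eqref{eq:f2}. Summing over the branches
and using \eqref{eq:small}, we find
\[
 \sum_\ell(k_\ell-4)\mu_\ell\le(\eps+f_1+c_3+5c-8)c\le(38\eps-8)c .
\]
Adding three times the first inequality of \eqref{eq:bezout} gives
$4s_C\ge(2m-39\eps)c$. Therefore $s_C\ge0.3mc$ for special factors as well.

Finally, \eqref{eq:slack} gives $0.3m(f-f_2)\le3\eps m$, and \eqref{eq:f2}
completes the proof.
\end{proof}

\section{Flexes and the classification}

For an upper bound on $W$ we intersect $\Phi^+$ with a component of $E$. Let $C$
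be a curve of degree $c>1$ dividing $E$ with multiplicity $\nu\ge1$, and let
$w\ge0$ be its multiplicity in $\Phi$. Write
\[
 T=\Phi^+\Xi,\qquad \Phi=\Phi^+C^w\Psi .
\]
Neither $\Xi$ nor $\Psi$ vanishes identically on $C$. For a branch of $C$, take
$q,\varphi,h$ as in \eqref{eq:branch} for the polynomial $F$, and put
\[
 g=\ord\Phi^+,\qquad \chi=\ord\Xi,\qquad \psi=\ord\Psi .
\]

\begin{lemma}\label{lem:local}
On every branch of $C$ we have $g\le\chi+\psi+3h+3\varphi$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:residual}(ii), we may assume that the centre is the dual point
$(e,d)$ of a secant $\ell$. Since $\xi''=v'-u_Xv$ and $\ord u_X\ge-q$, we have
$\ord v\le\ord\xi''+q$. Lemma~\ref{lem:residual}(i) and \eqref{eq:branch} give
\[
 g+\chi=q+\ord v+2\varphi\le2q+h-\varphi\le h+\varphi+2 .
\]
This proves the lemma unless $\chi=h=\varphi=0$ and $1\le g\le2$. In that case we
suppose $\psi\le1$ and derive a contradiction.

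The curve $F=0$ is now smooth at $\ell^*$, with a nonvertical tangent and no flex.
Since $T_X/T=F_{XX}/F_X$ and $\Xi(\ell^*)\ne0$, the function
$\Phi^+_X/\Phi^+=\sum_Pw_P/L_P$ is regular on the branch. A single pole cannot
cancel. So $\ell$ contains exactly two points of positive weight, both of weight
one, and their lines are transversal to $C$ with opposite residues. We can
therefore choose coordinates $x=X-e-t(Y-d)$ and $y=t'(Y-d)$ in which these lines
are $x=\pm y$ and the branch is
\[
 x=\lambda y^2+O(y^3),\qquad\lambda\ne0 .
\]

Put $A=M_\ell/\delta=(Y-d)u+X-e$. Direct substitution gives
\begin{equation}\label{eq:A}
 J/\delta^2=AA_x-xA_x-yA_y,\qquad \Phi/\delta=A_{xx}.
\end{equation}
Expand $A=A_\kappa+A_{\kappa+1}+\cdots$ into forms, with $A_\kappa\ne0$. By
\eqref{eq:M}, $2\le\kappa<p$. The lowest form of $J/\delta^2$ is
$-\kappa A_\kappa$. As $E$ is not divisible by $Y-d$, it follows that $A_\kappa$
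is a constant multiple of $R_\ell x^\nu$. In particular $\kappa\ge3$.

Let $\sigma(x)=A_\kappa(x,1)$ and $\tau(x)=A_{\kappa+1}(x,1)$. Then $\sigma$ has
degree $\kappa$, vanishes at $0$, and has simple zeros at $\pm1$. Since
$\psi\le1$, the lowest form of $\Psi$ has degree at most one and is not divisible
by $x$. After multiplying $\sigma$ and $\tau$ by a common constant, we obtain
\[
 \sigma''=(x^2-1)x^w(1+\rho x),\qquad \rho\in K,\qquad \kappa\le w+5 .
\]
If $w=0$, the even part of $\sigma$ is $x^4/12-x^2/2$. It does not vanish at $1$,
although $\sigma(\pm1)=0$. This is a contradiction.

Let $w\ge1$. Locally $J$ is a unit times $R_\ell(x-\lambda y^2-\cdots)^\nu$, and
$AA_x$ has order at least $\kappa+2$. Comparing the forms of degree $\kappa+1$ in
\eqref{eq:A} gives
\[
 (\kappa+1)\tau=\kappa\sigma\cdot(\lambda_1x+\lambda_2-\nu\lambda/x)
\]
for some $\lambda_1,\lambda_2\in K$. As $x-y$ divides $A_{xx}$, we have
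$\tau''(1)=0$. Together with $\sigma(1)=\sigma''(1)=0\ne\sigma'(1)$, this gives
$\lambda_1=-\nu\lambda$. Next, $(x-\lambda y^2-\cdots)^w$ divides $A_{xx}$, so
$\tau''\equiv w\lambda x^{w-1}\pmod{x^w}$. Write
\[
 \sigma=\sigma_1x-\frac{x^{w+2}}{(w+1)(w+2)}+\cdots .
\]
Differentiating the formula for $\tau$ twice now yields
\begin{equation}\label{eq:final}
 (\kappa+1)wx^{w-1}\equiv\nu\kappa\Bigl(\frac w{w+2}x^{w-1}-2\sigma_1\Bigr)
 \pmod{x^w}.
\end{equation}

If $\sigma_1=0$, then $\sigma$ vanishes to order $w+2$ at $0$. Since $R_\ell$ is
squarefree, $\nu$ is $w+1$ or $w+2$. Equation \eqref{eq:final} reads
$(\kappa+1)(w+2)=\nu\kappa$ in $K$, so $p$ divides $\kappa+w+2$ or $w+2$. But
$w<\nu\le\eps$, so both numbers are less than $p$.

If $\sigma_1\ne0$, then $\nu=1$, and \eqref{eq:final} forces $w=1$. The odd part
of $\sigma$ is $x^5/20-x^3/6+\sigma_1x$, and it vanishes at $1$. Hence
$\sigma_1=7/60$, and \eqref{eq:final} becomes $9\kappa+10=0$ in $K$. This is
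impossible, since $\kappa\le6$ and $p>100$.
\end{proof}

\begin{proposition}\label{prop:gap}
No maximal set satisfies \eqref{eq:range}.
\end{proposition}

\begin{proof}
If $n=p$, then \eqref{eq:range} gives $(p+3)/2<m+2<2(p-1)/3$, contrary to the
theorem of G\'acs. So $n<p$, and by Lemma~\ref{lem:involves} some curve $C$
divides $E$. We claim that
\[
 m-1\le3f+14\eps_0 .
\]
If $C$ is a line, this follows from $W<\eps_0$. Otherwise, sum
Lemma~\ref{lem:local} over the branches of $C$. Lemma~\ref{lem:residual}(ii) and
B\'ezout's theorem give
\[
 W\le\deg\Xi+\deg\Psi+3\deg\HH(F)+3\deg F_X
 \le(f+2\eps_0)+f+9\eps_0+3\eps_0 ,
\]
which is the claim. Proposition~\ref{prop:lower} now gives
$m-1\le33\eps+11\eps_0\le44\eps$. This contradicts $m\ge50\eps$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:even}]
Let $U$ satisfy the hypotheses of either theorem and determine $m+2$ directions.
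The size conditions imply $m+2\le p$. Extend $U$ to a maximal set with the same
directions, and let its size be $2m+1-\eps\le p$. Then $\eps\le m/50$ in
Theorem~\ref{thm:main}, and $\eps\le1$ in Theorem~\ref{thm:even}.
Propositions~\ref{prop:even} and~\ref{prop:gap} show that $\eps=0$. By Sziklai's
theorem, $m\mid p-1$ and the maximal set is an affine image of $U_m$.

Conversely, $U_m$ with one point removed determines at most $m+2$ directions. By
the direction bound it determines at least $m+2$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
Suppose that $n$ noncollinear points determine $m+2$ directions, with
$m\le\frac{50}{99}(n-1)$. Theorem~\ref{thm:main} gives $m\mid p-1$ and
$2m+1\ge n$, so $m\ge m_0$. On the other hand, a noncollinear $n$-point subset of
$U_{m_0}$ determines at most $m_0+2$ directions.
\end{proof}

\end{document}
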